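\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Extended Poincar\'{e} algebras and Schur's lemma]{Extended Poincar\'{e} algebras, Schur's lemma and the Einstein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from an extended Poincar\'{e} algebra of signature $(p,q)$, $p \equiv 3 \pmod 4$, Alekseevsky and Lavrov defined a noncompact Riemannian homogeneous space $M_{p,q}$ and showed that it is Einstein by computing its Levi-Civita connection. We give a short proof of their theorem, including the value of the Einstein constant, in which the connection does not appear. The bracket of spinors enters the Ricci tensor only through two sums of squares, and Schur's lemma evaluates both.
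\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ is \textit{Einstein} when $\Ric = \lambda g$ for a constant $\lambda$. For homogeneous spaces this condition is algebraic, and the theory splits according to the sign of $\lambda$ (see \cite{Bes, J}). The space is compact if $\lambda > 0$, flat if $\lambda = 0$ (see \cite{AK}), and a solvmanifold if $\lambda < 0$ (see \cite{BL}).

Two classical families with $\lambda < 0$ come from Clifford modules. One consists of the Damek--Ricci spaces \cite{DR}. The other consists of the quaternion-K\"{a}hler Alekseevsky spaces, which Cort\'{e}s \cite{C} obtained in a uniform way from the \textit{extended Poincar\'{e} algebras} $\so(V) + V + W$ of \cite{AC} with $V = \R^{3,q}$.

Alekseevsky and Lavrov \cite{AL} carried this construction over to $V = \R^{p,q}$ with $p \equiv 3 \pmod 4$ and irreducible $W$, and proved that the resulting spaces $M_{p,q}$ are Einstein \cite[Th.~5]{AL}. They express the bracket on $W$ by Clifford multiplication, determine all Nomizu operators, and compute the Ricci curvature on each of five isotropy summands. A further computation excludes mixed terms when $q = 1$. Lavrov \cite{La} treats reducible modules and indefinite metrics by the same method, relying on \cite{AL} for a part of the computations.

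The purpose of this note is a simpler proof of the theorem of Alekseevsky and Lavrov (Theorem \ref{Main} below). It rests on two observations.
\begin{enumerate}[(i)]
\item No explicit formula for the bracket $W \times W \to V$ is needed. The Ricci tensor involves it only through one quadratic form on $V$ and one on $W$. By Schur's lemma both are multiples of the metric. They have the same trace, and the one remaining constant can be read off from the definition of the metric (Theorem \ref{Sums}).
\item In the textbook formula for the Ricci tensor, the two sums describing the action of $\so(V)$ on a given vector of $V + W$ cancel. The formula can therefore be evaluated on an arbitrary tangent vector at once, and there are no mixed terms or special values of $q$ to examine.
\end{enumerate}
Beyond elementary Lie theory we use only this formula and, to express $\dim W$ in terms of $p + q$, the table of real Clifford algebras. No result of \cite{AL}, \cite{La} or \cite{C} is assumed.

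Both observations have precedents in the general theory. The closest is the work of Lafuente and Lauret \cite{LL}, who characterize Einstein metrics and Ricci solitons on quotients of semidirect products of a reductive and a nilpotent group (see also \cite[Sec.~13]{BL}). The cancellation in (ii) is the simplest case of their compatibility condition, and it is familiar for solvmanifolds from \cite{Heb}. Behind (i) is the fact, noted in \cite[Sec.~2]{LL}, that the moment map of a bracket commutes with every derivation whose transpose is a derivation. In the language of Eberlein \cite{E}, the conclusion of (i) is that $V + W$ has an optimal Ricci tensor. Our contribution is to apply these ideas to $M_{p,q}$, in a form which needs none of the structure theory.

\section{The space $M_{p,q}$ and its metric}

We recall the construction of \cite{C, AL}. Fix $p \equiv 3 \pmod 4$ and $q \geq 0$, and put $n = p + q$. Let $e_1, \dots, e_n$ be an orthonormal basis of $V = \R^{p,q}$. Its first $p$ vectors span a positive definite subspace $E$, and the others span a negative definite subspace $E'$. The Clifford relation is $v^2 = -\langle v, v \rangle$. We identify $\wedge^2 V$ with $\so(V)$ by $(u \wedge v) w = \langle v, w \rangle u - \langle u, w \rangle v$, and embed it in the even Clifford algebra $\Cl^0(V)$ by $e_i \wedge e_j \mapsto -\frac12 e_i e_j$ for $i \neq j$. The action of $\so(V)$ on $V$ then becomes the Clifford commutator.

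Let $W$ be an irreducible $\Cl^0(V)$-module and $d = \dim W$. Since $\so(V)$ generates $\Cl^0(V)$, it acts irreducibly on $W$, as it does on $V$. Let $\Pi : W \otimes W \to V$ be a nonzero skew-symmetric $\so(V)$-equivariant map.\footnote{Such maps exist by \cite{AC, C}, and all choices of $W$ and $\Pi$ give isometric spaces by \cite[Cor.~1]{AL}. Our proof applies to each choice separately.} These data define a Lie algebra
\[
\fg = \big( \R D \oplus \so(V) \big) \ltimes \fn, \qquad \fn = V + W .
\]
Here $V$ is central in $\fn$, $[s, s'] = \Pi(s \otimes s')$ for $s, s' \in W$, and $D$ acts as $1$ on $V$ and as $\frac12$ on $W$. We write $\fg = \fk + \fm$, where
\[
\fk = \so(E) + \so(E'), \qquad \fm = \fh + \fn, \qquad \fh = \R D + E \wedge E' .
\]
Then $[\fk, \fm] \subset \fm$ and $[\fh, \fh] \subset \fk$.

Let $G$ be the simply connected group with Lie algebra $\fg$, and let $K$ be the connected subgroup with Lie algebra $\fk$. It is closed, being the identity component of the stabilizer of $E$ in the semisimple factor. Put $M_{p,q} = G/K$. This manifold is noncompact, because the projection of $G$ to $\exp(\R D) \simeq \R$ descends to it.

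The metric on $W$ is given by the form
\begin{equation}\label{b}
b(s, s') = \langle e_1, [J s, s'] \rangle, \qquad J = e_2 \cdots e_p .
\end{equation}
The next statement shows that the metric is well defined. It is due to Cort\'{e}s \cite[Th.~1, Lemma 3]{C}; for completeness we prove it, using the classical finite group of Clifford monomials. Here and below \textit{Schur's lemma} means that a symmetric operator on a Euclidean space which commutes with an irreducible family of operators is scalar, since its eigenspaces are invariant.

\begin{Theorem}\label{Form}
The form $b$ is symmetric and definite, and every product $e_i e_j$, $i \neq j$, is an isometry of $b$.
\end{Theorem}

\noindent\textit{Proof:}
Let $\gamma = e_i e_j$. Then $\gamma^2 = -\varepsilon$, where $\varepsilon = -1$ if exactly one of $e_i, e_j$ lies in $E$, and $\varepsilon = 1$ otherwise. For $v = [s, s']$ equivariance reads $[\gamma s, s'] + [s, \gamma s'] = \gamma v - v \gamma$. Applying it twice and cancelling the terms with the scalar $\gamma^2$, we get
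\[
[\gamma s, \gamma s'] = -\gamma v \gamma = \varepsilon\, \gamma [s, s'] \gamma^{-1} .
\]
Conjugation by $\gamma$ changes the signs of $e_i$ and $e_j$ and fixes the other basis vectors. It multiplies $e_1$ by a sign $\sigma$ and $e_1 \cdots e_p$ by $\varepsilon$, so it multiplies $J$ by $\varepsilon \sigma$. Hence
\[
b(\gamma s, \gamma s') = \varepsilon \sigma \langle e_1, [\gamma J s, \gamma s'] \rangle
= \sigma \langle e_1, \gamma [J s, s'] \gamma^{-1} \rangle = b(s, s') .
\]
The element $J = (e_2 e_3) \cdots (e_{p-1} e_p)$ is a product of an odd number of commuting isometries with square $-1$. Thus $J$ is an isometry, $J^2 = -1$, and
\[
b(s, s') = b(J s, J s') = -\langle e_1, [s, J s'] \rangle = b(s', s) .
\]
Finally, the products $e_i e_j$ generate a finite group $\Gamma$, which spans $\Cl^0(V)$ and so acts irreducibly on $W$. By Schur's lemma $b$ is a multiple of a $\Gamma$-invariant Euclidean scalar product. It is nonzero, because the image of $\Pi$ is a nonzero submodule of $V$ and therefore contains $e_1$.
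\hfill$\Box$

\medskip

The scalar product $g$ on $\fm$ is defined as follows. On $W$ it is the positive one of the forms $\pm b$.\footnote{In \cite{AL} the sign of $\Pi$ is chosen so that this form is $-b$.} The vectors $D$, $e_1, \dots, e_n$ and $e_i \wedge e_j$, $i \leq p < j$, are orthonormal and orthogonal to $W$. From now on norms and adjoints refer to $g$.

An isometry with square $-1$ is skew-symmetric, and one with square $1$ is symmetric. Together with the formula for the action on $V$, this shows that
\begin{equation}\label{Cartan}
\begin{gathered}
\fk \text{ acts on } V \text{ and } W \text{ by skew-symmetric operators,} \\
E \wedge E' \text{ acts on } V \text{ and } W \text{ by symmetric operators.}
\end{gathered}
\end{equation}
In particular, $g$ is $K$-invariant and defines a $G$-invariant Riemannian metric on $M_{p,q}$, which we also denote by $g$.

It remains to record the value of $d$. Let $\Cl_{r,s}$ be the Clifford algebra of $\R^{r,s}$. The generators $e_1 e_i$, $i > 1$, identify $\Cl^0(V)$ with $\Cl_{p-1,q}$. By the classification in \cite[Ch.~I, \S 4]{LM}, the algebra $\Cl_{r,s}$ depends only on $r + s$ and on $r - s$ modulo $8$. Hence $\Cl^0(V) \simeq \Cl_{2,k}$ with $k = n - 3$. For $k = 0, \dots, 7$ these algebras are
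\[
\mathbb{H}, \ \ \mathbb{C}(2), \ \ \R(4), \ \ \R(4) \oplus \R(4), \ \ \R(8), \ \ \mathbb{C}(8), \ \ \mathbb{H}(8), \ \ \mathbb{H}(8) \oplus \mathbb{H}(8),
\]
where $\mathbb{F}(m)$ denotes the $m \times m$ matrices over $\mathbb{F}$, and $\Cl_{2,k+8} \simeq \Cl_{2,k} \otimes \R(16)$. Therefore
\begin{equation}\label{Dim}
d = 4 N(n - 3),
\end{equation}
where $N(0), \dots, N(7)$ are $1, 1, 1, 1, 2, 4, 8, 8$ and $N(k + 8) = 16 N(k)$.

\section{The space $M_{p,q}$ is Einstein}

\subsection{Computation of two sums of squares}

The following identities are all that we need to know about the bracket on $W$.

\begin{Theorem}\label{Sums}
Let $(s_k)$ be an orthonormal basis of $W$. For all $v \in V$ and $s \in W$,
\[
\sum_{k,l} g([s_k, s_l], v)^2 = d\, |v|^2, \qquad \sum_{l} \big| [s, s_l] \big|^2 = n\, |s|^2 .
\]
\end{Theorem}

\noindent\textit{Proof:}
The two sums are $|\Pi^* v|^2$ and $|A s|^2$ for the $\so(V)$-equivariant maps
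\[
\Pi : W \otimes W \to V, \qquad A : W \to \Hom(W, V), \quad A s = [s, \cdot\,] .
\]
Property (\ref{Cartan}) passes to $W \otimes W$ and $\Hom(W, V)$ with their induced scalar products. Taking adjoints in the equivariance relations, separately for elements of $\fk$ and of $E \wedge E'$, we see that $\Pi^*$ and $A^*$ are equivariant too. By Schur's lemma,
\[
\Pi \Pi^* = \alpha \cdot \mathrm{Id}_V, \qquad A^* A = \beta \cdot \mathrm{Id}_W .
\]
Both operators have trace $\sum_{k,l} |[s_k, s_l]|^2$, so $n \alpha = d \beta$. Since $J$ is an isometry, the basis $(J s_k \otimes s_l)$ of $W \otimes W$ is orthonormal, and (\ref{b}) gives
\[
\alpha = |\Pi^* e_1|^2 = \sum_{k,l} \langle e_1, [J s_k, s_l] \rangle^2 = \sum_{k,l} b(s_k, s_l)^2 = d .
\]
Hence $\beta = n$.
\hfill$\Box$

\subsection{Computation of the Ricci form}

For a Riemannian homogeneous space with reductive decomposition $\fg = \fk + \fm$ and for $x \in \fm$, one has \cite[7.38]{Bes}
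\begin{equation}\label{Besse}
\begin{split}
\Ric(x, x) = {} & -\frac12 \sum_i \big| [x, x_i]_{\fm} \big|^2 + \frac14 \sum_{i,j} g\big( [x_i, x_j]_{\fm}, x \big)^2 \\
& - \frac12 B(x, x) - g\big( [H, x]_{\fm}, x \big) .
\end{split}
\end{equation}
Here $(x_i)$ is an orthonormal basis of $\fm$, the subscript denotes projection along $\fk$, $B$ is the Killing form of $\fg$, and $H \in \fm$ is defined by $g(H, x) = \tr \ad_x$ for all $x \in \fm$.

\begin{Theorem}[Alekseevsky--Lavrov]\label{Main}
For all $p \equiv 3 \pmod 4$ and $q \geq 0$, the metric $g$ on the noncompact homogeneous space $M_{p,q}$ satisfies $\Ric = \lambda g$, where
\[
\lambda = -n - \frac{d}{4} = -p - q - N(p + q - 3) .
\]
\end{Theorem}

\noindent\textit{Proof:}
Write an arbitrary $x \in \fm$ as $x = y + u$, where $y = t D + z \in \fh$ and $u = v + s \in \fn$, with $z \in E \wedge E'$, $v \in V$, $s \in W$. By (\ref{Cartan}) the operator $\rho(y) = \ad_y|_{\fn}$ is symmetric for every $y \in \fh$. Take for $(x_i)$ the union of orthonormal bases $(y_a)$ of $\fh$ and $(u_k)$ of $\fn$, and put
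\[
S = \sum_a |\rho(y_a) u|^2, \qquad T = \tr \big( \rho(y)^2 \big) .
\]

We begin with the two sums in (\ref{Besse}). Brackets of two elements of $\fh$ lie in $\fk$ and contribute nothing. The operator $\rho(y)$ preserves $V$ and $W$, whereas $\ad_u$ kills $V$ and maps $W$ to $V$. The squared Hilbert--Schmidt norm of $\ad_x|_{\fn}$ is therefore $T + |A s|^2$. By Theorem \ref{Sums} and the symmetry of $\rho(y_a)$,
\begin{align*}
\sum_i \big| [x, x_i]_{\fm} \big|^2 &= S + T + n |s|^2, \\
\sum_{i,j} g\big( [x_i, x_j]_{\fm}, x \big)^2 &= 2 \sum_{a,k} g\big( \rho(y_a) u_k, u \big)^2 + d |v|^2 = 2 S + d |v|^2 .
\end{align*}

The remaining quantities are traces. For $i \leq p < j$, the element $e_i \wedge e_j$ sends $e_i \mapsto -e_j$, $e_j \mapsto -e_i$ and kills the other basis vectors of $V$, while its square on $W$ is $\frac14$. The $\fk$-module $E \wedge E' \simeq E \otimes E'$ is irreducible or zero, and trace forms are invariant. So by Schur's lemma
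\[
\tr_V (z^2) = 2 |z|^2, \qquad \tr_W (z^2) = \frac{d}{4} |z|^2 .
\]
Also $\tr_V z = \tr_W z = 0$, since $\so(V)$ is semisimple. Hence
\[
T = \Big( n + \frac{d}{4} \Big) t^2 + \Big( 2 + \frac{d}{4} \Big) |z|^2 .
\]
The operator $\ad_x$ preserves the flag $0 \subset V \subset \fn \subset \fg$ and agrees with $\ad_y$ on the successive quotients. As the Killing form of $\so(V)$ is $n - 2$ times the trace form of $V$, it follows that
\[
B(x, x) = T + 2 (n - 2) |z|^2, \qquad H = \Big( n + \frac{d}{2} \Big) D .
\]

When we substitute these values in (\ref{Besse}), the quantity $S$ cancels:
\begin{align*}
\Ric(x, x) &= -T - (n - 2) |z|^2 - \frac{n}{2} |s|^2 + \frac{d}{4} |v|^2 \\
&\qquad - \Big( n + \frac{d}{2} \Big) \Big( |v|^2 + \frac12 |s|^2 \Big) \\
&= -\Big( n + \frac{d}{4} \Big) \big( t^2 + |z|^2 + |v|^2 + |s|^2 \big) .
\end{align*}
The last factor is $g(x, x)$, and (\ref{Dim}) gives the second expression for $\lambda$.
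\hfill$\Box$

\begin{Remark}
The congruence $p \equiv 3 \pmod 4$ served only to provide the particular form $b$ and the formula (\ref{Dim}). Let $p \geq 3$ be arbitrary, and suppose that the irreducible module $W$ admits a nonzero $\Pi$. Any $\Gamma$-invariant Euclidean scalar product on $W$ satisfies (\ref{Cartan}), so $\Pi \Pi^* = \alpha \cdot \mathrm{Id}_V$ with $\alpha > 0$. Multiplying this scalar product by $c > 0$ divides $\alpha$ by $c^2$, so we may arrange that $\alpha = d$. The proofs above then show that $G/K$ is Einstein with $\lambda = -n - d/4$.
\end{Remark}

\begin{thebibliography}{Heb}

\bibitem[AC]{AC}
D. V. Alekseevsky, V. Cort\'{e}s,
Classification of $N$-(super)-extended Poincar\'{e} algebras and bilinear invariants of the spinor representation of $\mathrm{Spin}(p,q)$,
Commun. Math. Phys. 183 (1997), 477--510.

\bibitem[AK]{AK}
D. V. Alekseevskii, B. N. Kimel'fel'd,
Structure of homogeneous Riemann spaces with zero Ricci curvature,
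Funct. Anal. Appl. 9 (1975), 97--102.

\bibitem[AL]{AL}
D. V. Alekseevsky, A. N. Lavrov,
Einstein manifolds and extended Poincar\'{e} algebras,
arXiv:2609.40042 (2026).

\bibitem[Bes]{Bes}
A. L. Besse,
Einstein manifolds,
Springer-Verlag, Berlin, 1987.

\bibitem[BL]{BL}
C. B\"{o}hm, R. A. Lafuente,
Non-compact Einstein manifolds with symmetry,
J. Amer. Math. Soc. 36 (2023), 591--651.

\bibitem[C]{C}
V. Cort\'{e}s,
A new construction of homogeneous quaternionic manifolds and related geometric structures,
Mem. Amer. Math. Soc. 147 (2000), no. 700; arXiv:math/9908058.

\bibitem[DR]{DR}
E. Damek, F. Ricci,
A class of nonsymmetric harmonic Riemannian spaces,
Bull. Amer. Math. Soc. 27 (1992), 139--142.

\bibitem[E]{E}
P. Eberlein,
Riemannian 2-step nilmanifolds with prescribed Ricci tensor,
Contemp. Math. 469 (2008), 167--195.

\bibitem[Heb]{Heb}
J. Heber,
Noncompact homogeneous Einstein spaces,
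Invent. Math. 133 (1998), 279--352.

\bibitem[J]{J}
M. Jablonski,
Homogeneous Einstein manifolds,
Rev. Un. Mat. Argentina 64 (2023), 461--485.

\bibitem[LL]{LL}
R. Lafuente, J. Lauret,
Structure of homogeneous Ricci solitons and the Alekseevskii conjecture,
J. Differential Geom. 98 (2014), 315--347; arXiv:1212.6511.

\bibitem[La]{La}
A. N. Lavrov,
Einstein homogeneous spaces associated with reducible Clifford modules,
arXiv:2611.38757 (2026).

\bibitem[LM]{LM}
H. B. Lawson, M.-L. Michelsohn,
Spin geometry,
Princeton Univ. Press, 1989.

\end{thebibliography}

\end{document}
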